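# The Laptev–Schimmer inequality from Bessel's inequality and the maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the sharp Lieb–Thirring inequality of Laptev and Schimmer for the functional difference operator $2\cosh(bP)-V$. It uses the Cauchy–Schwarz inequality, Bessel's inequality, and the maximum principle for a scalar harmonic function in a strip. In a separate section we disprove the expected extension of the inequality to all eigenvalues below $-2$.

## 1. The theorem and its history

Let $b>0$, let $P=-i\,d/dx$, and write $\hat u(k)=\int e^{-2\pi ikx}u(x)\,dx$. For a finite Borel measure $\mu\ge0$ on $\mathbb R$, let $W=2\cosh(bP)-\mu$ be the self-adjoint operator in $L^2(\mathbb R)$ with quadratic form

$$
Q[u]=\int 2\cosh(2\pi bk)\,|\hat u(k)|^2\,dk-\int|u|^2\,d\mu .
$$

The form domain $D$ consists of the $u\in L^2(\mathbb R)$ for which the first integral is finite. For $d\mu=V\,dx$ with $0\le V\in L^1(\mathbb R)$, this is the operator $W_V(b)$ of [5]. We allow measures because the optimal potential in [5] is a Dirac mass.

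**Theorem 1 (Laptev–Schimmer [5, Theorem 1.1]).** *Suppose $W\ge-2$. Write its eigenvalues below $2$, in nondecreasing order and with multiplicity, as $\lambda_j=-2\cos\omega_j$ with $\omega_j\in[0,\pi)$. Then*

$$
\sum_j\frac{\sin\omega_j}{\omega_j}\le\frac{\mu(\mathbb R)}{2\pi b},\tag{1}
$$

*where $\sin\omega/\omega=1$ at $\omega=0$. Equality holds for $\mu=c\delta_0$ with $0<c\le2\pi b$. The constant is also optimal among $L^1$ potentials.*

### Previous work

For Schrödinger operators, the analogous endpoint inequality is due to Weidl [6]. Its sharp constant was found by Hundertmark, Lieb and Thomas [2]. Hundertmark, Laptev and Weidl [1] gave another proof, based on majorisation and the convolution property of the Cauchy densities. Their method was adapted to Jacobi matrices in [4] and to the present operator in [5].

The proof in [5] is the only proof of Theorem 1 that I know of. The later paper [3] bounds individual eigenvalues for complex potentials. It uses the three-lines theorem for a different purpose, namely a pointwise estimate of the resolvent kernel.

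The proof in [5] uses:

1. the explicit kernel of the free resolvent;
2. the Birman–Schwinger principle, and the trace of the Birman–Schwinger operator;
3. Ky Fan norms, and a majorisation lemma for averages of unitarily equivalent compact operators;
4. an auxiliary two-parameter family of kernels, the computation and positivity of their Fourier transforms, and a convolution identity between them.

### What is new

The proof below dispenses with these four ingredients. Its main observation is that

$$
\frac{\sin\omega}{2\cosh k+2\cos\omega}
$$

is a **harmonic function of the momentum $k$ and the spectral angle $\omega$**. The maximum principle then does the work of the kernel computations, the convolution identity and the majorisation lemma. The eigenvalue equation enters through one application of Cauchy–Schwarz. No Fourier transform has to be evaluated, and no compact-operator theory is used.

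Two ideas are retained from [1, 2, 5]: one adds the eigenvalues one at a time along a monotone quantity, and one exploits multiplication by plane waves. The quantity $m_n$ below is a variational form of the partial eigenvalue sums in those papers, but we never need this identification.

Laptev and Schimmer expected (1) to remain true when all eigenvalues below $-2$ are included, with imaginary $\omega_j$ [5, Remark 1.2]. Theorem 2 in Section 3 shows that this is false. That section is not needed for Theorem 1.

## 2. Proof of Theorem 1

### Notation

The unitary dilation $u\mapsto\sqrt{2\pi b}\,u(2\pi b\,\cdot)$ replaces $2\pi b$ by $1$ and divides the mass of $\mu$ by $2\pi b$. So assume $2\pi b=1$, and put $M=\mu(\mathbb R)$.

For $u\in D$ and $\lambda<2$, Cauchy–Schwarz gives

$$
\|u\|_\infty^2\le\|\hat u\|_1^2\le\int\frac{dk}{2\cosh k-\lambda}\,\int(2\cosh k-\lambda)|\hat u|^2\,dk.\tag{2}
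$$

Thus $u$ is bounded and continuous. The first factor on the right tends to $0$ as $\lambda\to-\infty$, so $Q$ is closed and bounded below, and $W$ is well defined.

For $|\omega|<\pi$ put

$$
t(\omega)=\frac{\sin\omega}{\omega},\qquad d_\omega(k)=2\cosh k+2\cos\omega,\qquad p_\omega(k)=\frac{t(\omega)}{d_\omega(k)}>0 .
$$

Then $p_\omega(k)=O(e^{-|k|})$, locally uniformly in $\omega$, and

$$
\omega\,p_\omega(k)=\operatorname{Im}\frac{e^{k+i\omega}}{1+e^{k+i\omega}}=\frac{\partial}{\partial k}\arg\bigl(1+e^{k+i\omega}\bigr).
$$

The first equality shows that $\omega p_\omega(k)$ is harmonic in $(k,\omega)$. The second shows that $\int p_\omega\,dk=1$, because the argument runs from $0$ to $\omega$. The case $\omega=0$ follows by continuity.

### The maximum principle

**Lemma.** *Let $\rho:\mathbb R\to\mathbb R$ be bounded and measurable, and let $0\le\alpha\le\beta<\pi$. Then*

$$
\int p_\alpha(k)\rho(k)\,dk\le\sup_{q\in\mathbb R}\int p_\beta(k)\rho(k+q)\,dk .
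$$

*Proof.* We may assume $\alpha<\beta$. Call the right side $A$, and set

$$
h(q,\omega)=\int\omega\,p_\omega(k-q)\,\rho(k)\,dk-A\omega,\qquad q\in\mathbb R,\ |\omega|<\pi .
$$

This function is bounded and continuous. It is harmonic, since by Fubini it inherits the mean value property from the integrand. Moreover $h(q,0)=0$ and $h(q,\beta)\le0$.

Hence $h\le0$ for $0\le\omega\le\beta$. Indeed, for $\varepsilon>0$ the harmonic function $h-\varepsilon(q^2+\pi^2-\omega^2)$ is negative on the boundary of $[-R,R]\times[0,\beta]$ for all large $R$. It is therefore negative inside, and we let $\varepsilon\to0$.

Now put $q=0$, divide by $\omega$, and let $\omega\downarrow\alpha$. ∎

### The inequality

Let $\langle f,g\rangle_\mu=\int\bar fg\,d\mu$ and $e_k(x)=e^{2\pi ikx}$. Let $\mathcal R_n$ be the set of functions

$$
\rho(k)=\sum_j|\langle f_j,e_k\rangle_\mu|^2,
$$

where $(f_j)$ is an orthonormal family in $L^2(\mu)$ with at most $n$ members. Define

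$$
m_n(\omega)=\sup_{\rho\in\mathcal R_n}\int p_\omega\,\rho\,dk,\qquad 0\le\omega<\pi .
$$

In particular $m_0=0$. We need three facts.

**(a) $m_n(\omega)\le M$.** Bessel's inequality gives $0\le\rho(k)\le\|e_k\|_\mu^2=M$, and $p_\omega$ is a probability density.

**(b) $m_n$ is nondecreasing in $\omega$.** If $\rho$ comes from the family $(f_j)$, then $\rho(\cdot+q)$ comes from the orthonormal family $(e_{-q}f_j)$. So $\mathcal R_n$ is translation invariant, and the Lemma gives $m_n(\alpha)\le m_n(\beta)$ for $\alpha\le\beta$.

**(c) $m_n(\omega_n)\ge m_{n-1}(\omega_n)+t(\omega_n)$.** Let $\rho\in\mathcal R_{n-1}$ come from the family $(f_j)$. The first $n$ eigenfunctions of $W$ span an $n$-dimensional space. This space contains some $u\ne0$ satisfying the at most $n-1$ linear conditions $\langle f_j,u\rangle_\mu=0$. The inequality $Q[u]\le-2\cos\omega_n\,\|u\|_2^2$ says that

$$
0<\int d_{\omega_n}|\hat u|^2\,dk\le\|u\|_\mu^2 .
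$$

We may therefore normalise $\|u\|_\mu=1$. Since $\hat u\in L^1$, Fourier inversion, Fubini and Cauchy–Schwarz give

$$
1=\Bigl|\int\hat u(k)\,\langle u,e_k\rangle_\mu\,dk\Bigr|^2
\le\int d_{\omega_n}|\hat u|^2\,dk\int\frac{|\langle u,e_k\rangle_\mu|^2}{d_{\omega_n}(k)}\,dk
\le\int\frac{|\langle u,e_k\rangle_\mu|^2}{d_{\omega_n}(k)}\,dk .
$$

So adjoining $u$ to the orthonormal family $(f_j)$ increases $\int p_{\omega_n}\rho\,dk$ by at least $t(\omega_n)$. Taking the supremum over $\rho$ proves (c).

Put $\omega_0=0$. By (c) and (b),

$$
m_n(\omega_n)\ge m_{n-1}(\omega_{n-1})+t(\omega_n).
$$

Summing and using (a), we obtain for the first $N$ eigenvalues

$$
\sum_{n=1}^N t(\omega_n)\le m_N(\omega_N)\le M .
$$

Since $N$ is arbitrary, (1) follows. ∎

**Remark.** The argument used only that $0\le\omega_1\le\dots\le\omega_N<\pi$, and that $Q[u]\le-2\cos\omega_n\,\|u\|_2^2$ on some $n$-dimensional subspace of $D$ for each $n$. This has two consequences for every finite measure $\mu\ge0$.

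- Taking all $\omega_n$ equal to $\omega$ shows that the spectral projection of $W$ for $(-\infty,-2\cos\omega]$ has rank at most $M/t(\omega)$. So the spectrum below $2$ is discrete.
- Inequality (1) holds without the hypothesis $W\ge-2$ if each eigenvalue below $-2$ is assigned $\omega_j=0$, that is, weight $1$.

### Sharpness

Given $0<c\le1$, choose $\omega\in[0,\pi)$ with $t(\omega)=c$. Then $\int dk/d_\omega=1/c$. By (2), every $\mu$ of mass $c$ satisfies

$$
W\ge-2\cos\omega\ge-2 .
$$

Define $u\in D$ by $\hat u=p_\omega$. Then $u(0)=1$ and $\int d_\omega|\hat u|^2\,dk=c$, so

$$
Q[u]+2\cos\omega\,\|u\|_2^2=c-\int|u|^2\,d\mu .
$$

For $\mu=c\delta_0$ the right side vanishes. Hence $\lambda_1=-2\cos\omega$, and (1) is an equality.

For the $L^1$ potentials $V_s=cs^{-1}\mathbf 1_{[0,s]}$, the right side tends to $0$ as $s\downarrow0$. Hence $\lambda_1\to-2\cos\omega$ and $t(\omega_1)\to c=\int V_s\,dx$. This completes the proof of Theorem 1. ∎

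## 3. The threshold $-2$ cannot be lowered

An eigenvalue $-2\cosh\tau<-2$ corresponds to $\omega=i\tau$. In the extension of (1) proposed in [5], it carries the weight

$$
T(\tau)=\frac{\sin i\tau}{i\tau}=\frac{\sinh\tau}{\tau}.
$$

**Theorem 2.** *For every $b>0$ and $\varepsilon>0$ there is a potential $0\le V\in C_c^\infty(\mathbb R)$ such that $W_V(b)\ge-2-\varepsilon$ and, with these weights,*

$$
\sum_j\frac{\sin\omega_j}{\omega_j}>\frac1{2\pi b}\int V\,dx .
$$

*Proof.* Again let $2\pi b=1$. We first construct an example with two Dirac masses and then smooth it.

*The eigenvalue equations.* Let $\sigma(k)=e^k/(1+e^k)$, so that $p_0=\sigma'$. For $\tau>0$,

$$
p_{i\tau}(k):=\frac{T(\tau)}{2\cosh k+2\cosh\tau}
=\frac{\sigma(k+\tau)-\sigma(k-\tau)}{2\tau}
=\frac1{2\tau}\int_{-\tau}^{\tau}p_0(k+q)\,dq .
$$

For $a>0$, the substitution $s=\sigma(k)$ and Euler's beta integral give

$$
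\int p_0(k)e^{iak}\,dk=\Gamma(1+ia)\Gamma(1-ia)=\frac{\pi a}{\sinh\pi a}.
$$

Put $y=a/(2\pi)$ and define $g_\tau$ by $\hat g_\tau=p_{i\tau}$. Then $g_\tau(0)=1$ and $g_\tau(\pm y)=-r(\tau)$, where

$$
r(\tau)=-\frac{\sin a\tau}{a\tau}\cdot\frac{\pi a}{\sinh\pi a}.
$$

Take $\mu=c(\delta_0+\delta_y)$ and $u_\pm=g_\tau\mp g_\tau(\cdot-y)$. In the form sense,

$$
(2\cosh(bP)+2\cosh\tau)\,u_\pm=T(\tau)(\delta_0\mp\delta_y),\qquad
\mu\,u_\pm=c\,(1\pm r(\tau))(\delta_0\mp\delta_y).
$$

Thus $-2\cosh\tau$ is an eigenvalue of $W$ whenever, for one of the two signs,

$$
T(\tau)=c\,(1\pm r(\tau)).\tag{3}
$$

*Choice of parameters.* Let $\tau_0=\pi/a$ and $\tau_1=5\pi/(4a)$. Then $r(\tau_0)=0$. Also $r$ is strictly increasing on $[\tau_0,\tau_1]$, because $\sin x-x\cos x>0$ on $[\pi,5\pi/4]$. Set

$$
c=\frac{T(\tau_1)}{1+r(\tau_1)},
$$

so that $\tau_1$ solves (3) with the plus sign.

As $a\to\infty$, the difference $T(\tau_1)-c=c\,r(\tau_1)$ is exponentially small. On the other hand, the power series of $T$ gives

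$$
T(\tau_1)-T(\tau_0)\ge\frac{\tau_1^2-\tau_0^2}{6}=\frac{3\pi^2}{32a^2}.
$$

So we can fix $a$ large enough that $c>T(\tau_0)$ and $2\cosh\tau_1<2+\varepsilon$.

The function $T-c(1-r)$ is then negative at $\tau_0$ and equals $2c\,r(\tau_1)>0$ at $\tau_1$. Hence some $\tau_2\in(\tau_0,\tau_1)$ solves (3) with the minus sign. Adding the two equations,

$$
T(\tau_1)+T(\tau_2)=2c+c\,\bigl(r(\tau_1)-r(\tau_2)\bigr)>2c=\mu(\mathbb R).\tag{4}
$$

Since $Q[u]\ge2\|u\|_2^2$ whenever $u(0)=u(y)=0$, there is no further spectrum below $2$. In particular $W\ge-2\cosh\tau_1>-2-\varepsilon$.

*Smoothing.* Let $V_s=\mu*\varphi_s$, where $\varphi_s$ is a smooth probability density supported in $[-s,s]$. Then $\int V_s\,dx=2c$. For $u\in D$,

$$
\Bigl|\int|u|^2V_s\,dx-\int|u|^2\,d\mu\Bigr|\le4cs\,\|u\|_\infty\|u'\|_\infty\le Cs\int2\cosh k\,|\hat u|^2\,dk ,
$$

by Cauchy–Schwarz as in (2). By (2) again, the last integral is at most $2Q[u]+C'\|u\|_2^2$. The min–max principle now shows that the two lowest eigenvalues for $V_s$ converge to $-2\cosh\tau_1$ and $-2\cosh\tau_2$ as $s\downarrow0$.

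Both (4) and the lower bound $-2-\varepsilon$ therefore persist for small $s$. Any further eigenvalues contribute positive terms to the sum. ∎

The example has two eigenvalues below $-2$. This is the least possible number, since a single such eigenvalue can be included in (1) by [5, Remark 1.2].
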